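\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title{A short proof of Nagano's theta expression for $\sqrt5$ via the discriminant of a family of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagano inverted the period mapping of a two-parameter family of $K3$ surfaces by means of M\"uller's theta expressions for the Hilbert modular forms of $\mathbb{Q}(\sqrt5)$. We give a short proof of his theorem. Modular forms pull back under the period mapping to polynomials in the parameters, and the discriminant of the family determines these polynomials. The proof needs no differential equation, no computation of monodromy and no Torelli theorem.
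\end{abstract}

\section*{Introduction}

Let $\mathcal{O}$ be the ring of integers of $\mathbb{Q}(\sqrt5)$ and let $\tau(z_1,z_2)=(z_2,z_1)$. The symmetric Hilbert modular surface
$$\mathcal{H}=(\mathbb{H}\times\mathbb{H})/\langle PSL(2,\mathcal{O}),\tau\rangle$$
is the target of the period mapping of the family $\mathcal{F}$ of $K3$ surfaces
$$S(X,Y):\quad z^2=x^3-4y^2(4y-5)x^2+20Xy^3x+Yy^4 .$$
Jacobi's theta constants recover the parameter of a Legendre elliptic curve from its periods. Nagano \cite[Theorem 4.1]{N} proved the analogue for $\mathcal{F}$: if $(z_1,z_2)$ is a period point of $S(X,Y)$, then
$$X=2^5\cdot5^2\,\frac{s_6(z_1,z_2)}{g_2^3(z_1,z_2)},\qquad Y=2^{10}\cdot5^5\,\frac{s_{10}(z_1,z_2)}{g_2^5(z_1,z_2)},$$
where $g_2,s_6,s_{10}$ are M\"uller's polynomials in theta constants \cite{Mu}.

Nagano first shows that $X$ and $Y$ are modular functions. For this he uses the Torelli theorem, Hirzebruch's icosahedral description of $\mathcal{H}$ \cite{Hi}, and the monodromy group and period differential equation computed in \cite{N0}. He finds the constant in $X$ by reducing a fourth order equation on $\{Y=0\}$ to a hypergeometric equation. The constant in $Y$ then comes from comparing Klein's icosahedral relation with M\"uller's relation. Another route to modular expressions for $X$ and $Y$ embeds $\mathcal{F}$ in the three-parameter family of Kumar \cite{Ku} and Clingher and Doran \cite{CD}; see \cite{NS,N1} and also \cite{EK}. That route requires the inversion theorem for the larger family.

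Here we work in the opposite direction and pull the modular forms back to the parameter space. In homogeneous parameters $a,b,c$, the forms $g_2,s_6,s_{10}$ become polynomials with six unknown coefficients in all. M\"uller's relation says that a certain polynomial $R(g_2,s_6,s_{10})$ is a square on $\mathbb{H}\times\mathbb{H}$. Its pull-back can therefore have a simple zero only on the discriminant of the family. This one condition determines the six coefficients up to a rescaling, and the theorem follows. The bijectivity of the period mapping and its monodromy group are obtained as consequences.

Like Nagano, we quote M\"uller's structure theorem, which does not involve $K3$ surfaces. Our other tools are general: the Baily--Borel embedding, basic facts on elliptic surfaces and lattices, and the simultaneous resolution of rational double points. No result of \cite{N} or \cite{N0} is assumed.

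The idea of turning modular forms into polynomials by a period mapping goes back to Igusa's work on hyperelliptic curves \cite{Ig}. Matching the weights of $K3$ coefficients with modular weights by rescaling the $2$-form is also known; see Vinberg \cite{Vi} and, recently, \cite{CMW}. The fibration, lattice and period coordinates below are those of \cite{N}, and Lemma \ref{rigid} strengthens the comparison of relations made in the last step of that paper. In \cite{N2}, relations among modular forms are derived from discriminants once the inverse period mapping is known; our argument reverses this. Automorphisms preserving a discriminant also occur, in another setting, in \cite[Lemma 8.4]{qP}.

Section 1 recalls the modular forms and the period domain. Section 2 defines the period mapping. Section 3 shows that modular forms pull back to polynomials. Section 4 determines these polynomials and proves the main theorem (Theorem \ref{main}).

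\section{Preliminaries}

We write $\varepsilon=(1+\sqrt5)/2$, and a prime denotes conjugation in $\mathbb{Q}(\sqrt5)$. The variables $a,b,c$ have degrees $2,6,10$. Degree and homogeneity in $\mathbb{C}[a,b,c]$ refer to this grading, and $\mathbb{P}(1,3,5)={\rm Proj}\,\mathbb{C}[a,b,c]$.

\subsection{The Hilbert modular forms for $\mathbb{Q}(\sqrt5)$}

A symmetric modular form of weight $k$ is a holomorphic function $f$ on $\mathbb{H}\times\mathbb{H}$ such that $f\circ\tau=f$ and
$$f(gz_1,g'z_2)=(\gamma z_1+\delta)^k(\gamma'z_2+\delta')^kf(z_1,z_2)\quad\text{for }g=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\in SL(2,\mathcal{O}).$$
Put
$$Z=\frac1{\sqrt5}\begin{pmatrix}\varepsilon z_1-\varepsilon'z_2&z_1-z_2\\z_1-z_2&\varepsilon z_2-\varepsilon'z_1\end{pmatrix},\qquad
\theta_j=\sum_{\nu\in\mathbb{Z}^2}e^{\pi i\left((\nu+m/2)Z\,{}^t(\nu+m/2)+\nu\,{}^tn\right)},$$
where the row vectors $m,n\in\{0,1\}^2$ are as follows.
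\begin{center}
\begin{tabular}{ccccccccccc}
\toprule
$j$&0&1&2&3&4&5&6&7&8&9\\
\midrule
$m$&00&11&00&11&01&10&00&10&00&01\\
$n$&00&00&11&11&00&00&01&01&10&10\\
\bottomrule
\end{tabular}
\end{center}
With $\theta_{j_1\cdots j_r}=\theta_{j_1}\cdots\theta_{j_r}$, set
\begin{align*}
g_2&=\theta_{0145}-\theta_{1279}-\theta_{3478}+\theta_{0268}+\theta_{3569},\\
s_6&=2^{-8}(\theta_{012478}^2+\theta_{012569}^2+\theta_{034568}^2+\theta_{236789}^2+\theta_{134579}^2),\\
s_{10}&=2^{-12}\theta_{0123456789}^2 .
\end{align*}
We also define a homogeneous polynomial of degree $30$:
\begin{equation}\label{R}
R(a,b,c)=50000c^3-864b^5+1800ab^3c-1000a^2bc^2+a^3(b^2-ac)^2 .
\end{equation}

\begin{prop}[{M\"uller \cite[Satz 1]{Mu}}]
The functions $g_2,s_6,s_{10}$ are symmetric modular forms of weights $2,6,10$. Together with a form $s_{15}$ of weight $15$ they generate the ring of symmetric modular forms, subject to the single relation
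\begin{equation}\label{rel}
16s_{15}^2=R(g_2,s_6,s_{10}).
\end{equation}
\end{prop}

In particular, the symmetric forms of even weight make up the polynomial ring $\mathbb{C}[g_2,s_6,s_{10}]$. By the Baily--Borel theorem (\cite{BB}; see \cite[Chapter II]{vdG}), the Proj of the ring of these forms is the compactification of $\mathcal{H}$ by its cusps. There is one cusp, since $\mathcal{O}$ has class number one. This gives the following.

\begin{cor}\label{theta}
The forms $g_2,s_6,s_{10}$ have no common zero on $\mathbb{H}\times\mathbb{H}$, and $\Theta=(g_2:s_6:s_{10})$ is an isomorphism from $\mathcal{H}$ onto the complement of one point in $\mathbb{P}(1,3,5)$.
\end{cor}

\subsection{The period domain}

Let
$$U=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A=U\oplus\begin{pmatrix}2&1\\1&-2\end{pmatrix},\qquad
\mathcal{C}=\{\xi\in\mathbb{C}^4\mid \xi A\,{}^t\xi=0,\ \xi A\,{}^t\bar\xi>0\}.$$
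For $\xi\in\mathbb{C}^4$ put
$$\lambda_1=\xi_3+\varepsilon'\xi_4,\qquad\lambda_2=\xi_3+\varepsilon\xi_4,\qquad H(\xi)=\begin{pmatrix}\xi_1&\lambda_1\\\lambda_2&-\xi_2\end{pmatrix}.$$
Then $\xi A\,{}^t\xi=-2\det H(\xi)$ and $\xi A\,{}^t\bar\xi=2\,{\rm Re}(\xi_1\bar\xi_2+\lambda_1\bar\lambda_2)$. It follows that on $\mathcal{C}$ we have $\xi_2\ne0$ and
\begin{equation}\label{z}
H(\xi)=-\xi_2\begin{pmatrix}z_1\\1\end{pmatrix}\begin{pmatrix}z_2&1\end{pmatrix},\qquad
(z_1,z_2)=\Big(-\frac{\xi_3+\varepsilon'\xi_4}{\xi_2},\,-\frac{\xi_3+\varepsilon\xi_4}{\xi_2}\Big).
\end{equation}
Moreover $\xi A\,{}^t\bar\xi=4|\xi_2|^2\,{\rm Im}\,z_1\,{\rm Im}\,z_2$. So $\mathcal{C}$ has two components. Let $\mathcal{C}_+$ be the one on which $(z_1,z_2)\in\mathbb{H}\times\mathbb{H}$, and let $O^+(A)$ be the group of isometries of $(\mathbb{Z}^4,A)$ preserving $\mathcal{C}_+$. The next lemma is classical.

\begin{lem}\label{inv}
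If $f$ is a symmetric modular form of even weight $k$, the function $\xi_2^{-k}f(z_1,z_2)$ on $\mathcal{C}_+$ is invariant under $O^+(A)$. The group induced by $O^+(A)$ on $\mathbb{H}\times\mathbb{H}$ is $\langle PSL(2,\mathcal{O}),\tau\rangle$.
\end{lem}

\begin{proof}
The map $H$ identifies $\mathbb{Z}^4$ with the matrices over $\mathcal{O}$ satisfying ${}^tH=H'$. Hence $O^+(A)$ contains
$$H\mapsto-H,\qquad H\mapsto{}^tH,\qquad H\mapsto gH\,{}^tg'\quad(g\in SL(2,\mathcal{O})).$$
By (\ref{z}), these act on $\mathbb{H}\times\mathbb{H}$ as $1,\tau,g$, and they multiply $\xi_2$ by $-1$, $1$ and $(\gamma z_1+\delta)(\gamma'z_2+\delta')$. It suffices to show that they generate $O^+(A)$.

Let $\sigma\in O^+(A)$ and $e=(1,0,0,0)$. The matrix $H(\sigma e)$ has rank one, and $SL(2,\mathcal{O})$ is transitive on $\mathbb{P}^1(\mathbb{Q}(\sqrt5))$. So we may assume that its second row vanishes. Then $\sigma e=\pm e$, and we may assume $\sigma e=e$. Now $\sigma$ preserves $\xi_2$ and induces an isometry of $e^\perp/\mathbb{Z}e$, which is $\mathcal{O}$ with twice the norm form. After a transposition if necessary, this isometry is multiplication by a unit $\rho$. Thus $\sigma$ acts by $(z_1,z_2)\mapsto(\rho z_1+\mu,\rho'z_2+\mu')$ with $\mu\in\mathcal{O}$. Since $\rho,\rho'>0$, the unit $\rho$ is an even power of $\varepsilon$. Composing with an upper triangular $g$, we make $\sigma$ act trivially on $\mathbb{H}\times\mathbb{H}$. Then $\sigma$ is a scalar, so $\sigma=\pm1$.
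\end{proof}

\section{The family $\mathcal{F}$ and its periods}

\subsection{The elliptic $K3$ surfaces $S_p$}

Set
$$P=\mathbb{C}^3-\{b=c=0\},\qquad P^\circ=\{(a,b,c)\mid c\,R(a,b,c)\neq0\}\subset P.$$
For $p=(a,b,c)\in P$, let $W_p$ be the Weierstrass surface over the $y$-sphere given by
\begin{equation}\label{W}
z^2=x^3+(ay^2-16y^3)x^2+2by^3x+cy^4 .
\end{equation}
Near $y=\infty$ we use $(x_1,y_1,\tilde z)=(x/y^4,1/y,z/y^6)$, and the equation becomes
\begin{equation}\label{Winf}
\tilde z^2=x_1^3+(ay_1^2-16y_1)x_1^2+2by_1^5x_1+cy_1^8 .
\end{equation}
Let $S_p$ be the minimal resolution of $W_p$, and put $\omega=dx\wedge dy/z$. The surface $S(X,Y)$ is the case $p=(20,10X,Y)$. More generally, $S(\mathfrak{A}:\mathfrak{B}:\mathfrak{C})$ of \cite{N} is the case $p=(20\mathfrak{A},10\mathfrak{B},\mathfrak{C})$. As functions on $\mathbb{P}(1,3,5)$, the original parameters are therefore
\begin{equation}\label{XY}
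X=2^5\cdot5^2\,\frac{b}{a^3},\qquad Y=2^{10}\cdot5^5\,\frac{c}{a^5}.
\end{equation}
For the standard facts on elliptic surfaces used below, see \cite{SS}.

\begin{prop}\label{family}
{\rm(1)} For $p\in P$, the surface $W_p$ has only rational double points, and $S_p$ is a $K3$ surface with holomorphic $2$-form $\omega$.

{\rm(2)} For $p\in P^\circ$, the reducible fibres of $S_p$ are one of type $IV^*$ at $y=0$ and one of type $I_5^*$ at $y=\infty$. The surfaces $S_p$ form a smooth proper family over $P^\circ$.
\end{prop}

\begin{proof}
(1) It suffices to check that the Weierstrass equation is everywhere minimal. With $l=a-16y$, the cubic in (\ref{W}) has discriminant
$$y^8\big(-27c^2+4by(9cl-8b^2)+4y^2l^2(b^2-cl)\big).$$
This has order at most $9$ at $y=0$ and at most $5$ at any other finite point, so the equation is minimal there. It is minimal at $y_1=0$ because, after completing the cube in (\ref{Winf}), the coefficient of $x_1$ has order $2$.

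(2) Let $c\ne0$. The origin is a singular point of (\ref{W}) and of (\ref{Winf}), with quasi-homogeneous leading parts $z^2=x^3+cy^4$ and $\tilde z^2=-16y_1x_1^2+cy_1^8$. These points have types $E_6$ and $D_9$, and give the two stated fibres.

Suppose that $W_p$ has another singular point. There $y\ne0,\infty$ and $z=0$, and hence $x\ne0$. Put $r=x/y$ and $q(r)=ar^2+2br+c$. The right side of (\ref{W}) is $y^3(r^3+q(r)y-16r^2y^2)$. With $s=4y$, the vanishing of the bracket and of its partial derivatives gives
$$r=-s^2,\qquad q(r)=8s^5,\qquad 2ar+2b=-20s^3 .$$
Hence $b=as^2-10s^3$ and $c=as^4-12s^5$. This implies $R(a,b,c)=0$. Indeed, by homogeneity we may take $s=1$, and then the five terms of (\ref{R}) give
\begin{align*}
R(a,a-10,a-12)={}&50000(a^3-36a^2+432a-1728)\\
&-864(a^5-50a^4+1000a^3-10000a^2+50000a-100000)\\
&+1800(a^5-42a^4+660a^3-4600a^2+12000a)\\
&-1000(a^5-34a^4+384a^3-1440a^2)\\
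&+(64a^5-1600a^4+10000a^3)=0 .
\end{align*}

So over $P^\circ$ the only singular points are the two of types $E_6$ and $D_9$. A family of rational double points of constant type is locally a product, since in the semiuniversal deformation that type occurs only over the origin. Thus the minimal resolutions fit into a smooth family.
\end{proof}

For $p\in P^\circ$, let $N_p\subset H^2(S_p,\mathbb{Z})$ be spanned by the zero section and the fibre components. Let $Q$ be the section $(x,z)=(0,\sqrt c\,y^2)$, and put
$$L_p=N_p+\mathbb{Z}Q,\qquad T_p=L_p^\perp .$$
The two choices of $\sqrt c$ give opposite elements of the Mordell--Weil group, so the sum of their classes lies in $N_p$. Hence $L_p$ does not depend on this choice, and the lattices $T_p$ form a local system on $P^\circ$.

\begin{lem}
The lattice $T_p$ has a basis with intersection matrix $A$.
\end{lem}

\begin{proof}
The lattice $N_p=U\oplus E_6(-1)\oplus D_9(-1)$ has rank $17$ and $|\det N_p|=12$. The section $Q$ is disjoint from the zero section. It passes through both singular points of $W_p$, so it meets non-identity components of both reducible fibres. At $y_1=0$ the near component of $I_5^*$ corresponds to the simple root $x_1/y_1=16$ of $(x_1/y_1)^3-16(x_1/y_1)^2$. As $x_1=0$ on $Q$, this section meets a far component. By the height formula \cite[\S11]{SS}, the projection of $Q$ to $N_p^\perp\otimes\mathbb{Q}$ has square $-(4-\frac43-\frac94)=-\frac5{12}$.

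Thus $L_p$ has signature $(1,17)$ and $|\det L_p|=5$. It is primitive because $5$ is square-free. So $T_p$ is even of signature $(2,2)$, with discriminant group $\mathbb{Z}/5\mathbb{Z}$. An indefinite even lattice has $U$ as a direct summand if its rank exceeds by at least $3$ the minimal number of generators of its discriminant group \cite[Corollary 1.13.5]{Ni}. This applies to $T_p$. The other summand is given by a binary quadratic form of discriminant $5$, and there is only one class of such forms.
\end{proof}

\subsection{The period mapping}

\begin{df}
Let $p\in P^\circ$. A marking of $S_p$ is a basis $\Gamma_1^*,\dots,\Gamma_4^*$ of $T_p$ with intersection matrix $A$ such that the vector $\xi$ defined by $[\omega]=\sum\xi_j\Gamma_j^*$ lies in $\mathcal{C}_+$. The period point of the marking is the point $(z_1,z_2)$ in {\rm(\ref{z})}.
\end{df}

Markings exist: the Riemann--Hodge relations give $\xi\in\mathcal{C}$, and changing the signs of $\Gamma_3^*$ and $\Gamma_4^*$ exchanges the two components. If $\Gamma_1,\dots,\Gamma_4$ are $2$-cycles with $\langle\Gamma_i^*,\Gamma_j\rangle=\delta_{ij}$, then $\xi_j=\int_{\Gamma_j}\omega$. So $p\mapsto(z_1,z_2)$ is the multivalued period mapping of \cite[Section 2.2]{N}. Two markings of $S_p$ differ by an element of $O^+(A)$. By Proposition \ref{family} (2), a marking extends to a neighbourhood of $p$ in $P^\circ$, and $\xi$ is holomorphic there.

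For the remaining parameters we use the simultaneous resolution theorem of Brieskorn and Tjurina (see \cite{Ar} or \cite[Theorem 4.28]{KM}). It states that a flat proper family of surfaces with rational double points over a disc admits, after shrinking the disc and making a base change $t\mapsto t^n$, a smooth proper family mapping to it which is the minimal resolution on each fibre.

Let $p=(a_0,b_0,c_0)\in P-P^\circ$. The polynomial $cR(a_0,b_0,c)$ in $c$ is nonzero, so $p(t)=(a_0,b_0,c_0+t^n)$ lies in $P^\circ$ for small $t\neq0$. For a suitable $n$, the $K3$ surfaces $S_{p(t)}$ form a smooth family over the whole $t$-disc, with relative holomorphic $2$-form $\omega$. We define a marking of $S_p$ by transporting a marking from $t\neq0$ to $t=0$. The vector $\xi$ is then holomorphic on the disc. At $t=0$ it lies in $\mathcal{C}$ by the Riemann--Hodge relations for $S_p$, and so in $\mathcal{C}_+$ by continuity. This defines period points for all $p\in P$.

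\section{The pull-back of modular forms}

\begin{prop}\label{poly}
Let $f$ be a symmetric modular form of even weight $k$. There is a homogeneous polynomial $f^*\in\mathbb{C}[a,b,c]$ of degree $k$ such that
\begin{equation}\label{pull}
f^*(p)=\xi_2^{-k}f(z_1,z_2)
\end{equation}
for every $p\in P$ and every marking of $S_p$.
\end{prop}

\begin{proof}
By Lemma \ref{inv}, formula (\ref{pull}) defines a single-valued holomorphic function $f^*$ on $P^\circ$. At a point $(a_0,b_0,c_0)\in P-P^\circ$, the right side of (\ref{pull}) is by construction the limit of $f^*(a_0,b_0,c)$ as $c\to c_0$. So $f^*$ is well defined on all of $P$, and it is holomorphic in $c$ for fixed $a,b$.

Take a small circle $C$ around $c_0$. For $(a,b)$ near $(a_0,b_0)$, the circle $\{(a,b)\}\times C$ lies in $P^\circ$ and the disc it bounds lies in $P$. Cauchy's formula
$$f^*(a,b,c)=\frac1{2\pi i}\int_C\frac{f^*(a,b,\zeta)}{\zeta-c}\,d\zeta$$
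then shows that $f^*$ is holomorphic in all three variables on $P$. The complement of $P$ has codimension two, so $f^*$ extends to $\mathbb{C}^3$ by Hartogs' theorem.

For $\kappa\in\mathbb{C}^\times$, the map $(x,y,z)\mapsto(\kappa^6x,\kappa^2y,\kappa^9z)$ is an isomorphism from $S_{(a,b,c)}$ to $S_{(\kappa^2a,\kappa^6b,\kappa^{10}c)}$. Over $P^\circ$ it respects the lattices $L_p$, and it pulls $\omega$ back to $\kappa^{-1}\omega$. Therefore
$$f^*(\kappa^2a,\kappa^6b,\kappa^{10}c)=\kappa^kf^*(a,b,c).$$
So the Taylor series of $f^*$ at the origin contains only monomials of degree $k$.
\end{proof}

\section{The theta expression of the inverse period mapping}

We identify $g_2^*,s_6^*,s_{10}^*$ by an algebraic lemma.

\begin{lem}\label{rigid}
Let $G_2,G_6,G_{10}\in\mathbb{C}[a,b,c]$ be homogeneous of degrees $2,6,10$, with no common zero on $P$. Suppose that $F=R(G_2,G_6,G_{10})$ is the square of a holomorphic function near each point of $P^\circ$. Then
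$$(G_2,G_6,G_{10})=(\alpha a,\alpha^3b,\alpha^5c)\quad\text{for some }\alpha\in\mathbb{C}^\times.$$
\end{lem}

\begin{proof}
By their degrees, the polynomials have the form
$$G_2=\alpha a,\qquad G_6=\beta b+ua^3,\qquad G_{10}=\gamma c+va^2b+wa^5 .$$
Since $(0,1,0)$ and $(0,0,1)$ lie in $P$, we have $\beta\gamma\neq0$. Hence
$$F(0,b,c)=50000\gamma^3c^3-864\beta^5b^5$$
is irreducible. The factors of a homogeneous polynomial are homogeneous, so a proper factorization of $F$ would remain proper on setting $a=0$. Thus $F$ is irreducible.

If $F$ did not divide $cR$, a general point of $\{F=0\}$ would lie in $P^\circ$ and satisfy $dF\ne0$. This is impossible, because near that point $F=h^2$, and $dF=2h\,dh$ vanishes where $F$ does. So $F$ divides $cR$. As $F$ is irreducible of degree $30$, we obtain $F=\kappa R$ with $\kappa\in\mathbb{C}^\times$.

The coefficients of $c^3$, $b^5$ and $ab^3c$ in this identity give
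$$\gamma^3=\beta^5=\alpha\beta^3\gamma=\kappa .$$
Hence $\alpha=\beta^2/\gamma$, $\alpha^3=\beta$ and $\alpha^5=\gamma$. Dividing $G_2,G_6,G_{10}$ by $\alpha,\alpha^3,\alpha^5$, we may assume $\alpha=\beta=\gamma=1$ and $F=R$. We now read off from (\ref{R}), in turn,
\begin{align*}
F-R&\equiv150000\,v\,a^2bc^2\pmod{a^3},&&\text{so }v=0;\\
F-R&\equiv-4320\,u\,a^3b^4\pmod{a^4},&&\text{so }u=0;\\
F-R&\equiv150000\,w\,a^5c^2\pmod{a^6},&&\text{so }w=0.
\end{align*}
This proves the lemma.
\end{proof}

\begin{thm}[Nagano]\label{main}
The period mapping of $\mathcal{F}$ induces an isomorphism
$$\mathbb{P}(1,3,5)-\{(1:0:0)\}\longrightarrow\mathcal{H},$$
whose inverse is $(a:b:c)=(g_2:s_6:s_{10})$. In particular, the multivalued mapping $(X,Y)\mapsto(z_1,z_2)$ is inverted by
$$X=2^5\cdot5^2\,\frac{s_6(z_1,z_2)}{g_2^3(z_1,z_2)},\qquad Y=2^{10}\cdot5^5\,\frac{s_{10}(z_1,z_2)}{g_2^5(z_1,z_2)}.$$
\end{thm}

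\begin{proof}
Consider the polynomials $g_2^*,s_6^*,s_{10}^*$ of Proposition \ref{poly}. By (\ref{pull}) and Corollary \ref{theta}, they have no common zero on $P$. Near a point of $P^\circ$, a choice of marking makes $\xi$ holomorphic, and (\ref{rel}) gives
$$R(g_2^*,s_6^*,s_{10}^*)=\big(4\,\xi_2^{-15}s_{15}(z_1,z_2)\big)^2 .$$
So Lemma \ref{rigid} yields $(g_2^*,s_6^*,s_{10}^*)=(\alpha a,\alpha^3b,\alpha^5c)$. By (\ref{pull}), this means that
$$\Theta(z_1,z_2)=(a:b:c)$$
for every $(a,b,c)\in P$ and every marking.

In particular, the one point omitted by $\Theta$ in Corollary \ref{theta} is $(1:0:0)$, and the period mapping induces the isomorphism $\Theta^{-1}$. The formulas for $X$ and $Y$ now follow from (\ref{XY}).
\end{proof}

Let $\mathfrak{X}=\{(X,Y)\mid(20,10X,Y)\in P^\circ\}$. In \cite{N}, the period mapping is defined on $\mathfrak{X}$ and then extended analytically to $\mathbb{P}(1,3,5)-\{(1:0:0)\}$. Since $\Theta^{-1}$ is continuous and $\mathfrak{X}$ is dense, that extension agrees with ours. Finally, all the markings over $\mathfrak{X}$ give branches of one analytic mapping.

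\begin{cor}
The local branches of the period mapping on $\mathfrak{X}$ are analytic continuations of one another, and the projective monodromy group is $\langle PSL(2,\mathcal{O}),\tau\rangle$.
\end{cor}

\begin{proof}
The preimage of $\mathfrak{X}$ in $\mathbb{H}\times\mathbb{H}$ is $\Omega=\{g_2s_{10}s_{15}\ne0\}$. By Theorem \ref{main} and Lemma \ref{inv}, each point of $\Omega$ is the period point of a marking, and the branch given by that marking is a local inverse of $\Omega\to\mathfrak{X}$. So $\Omega\to\mathfrak{X}$ is an unramified Galois covering with group $\langle PSL(2,\mathcal{O}),\tau\rangle$, and its local sections are the branches. The set $\Omega$ is connected, being the complement of a proper analytic subset of $\mathbb{H}\times\mathbb{H}$. Both assertions follow.
\end{proof}

\end{document}
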